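\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,natbib,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Streaming Value Iteration for Linear Markov Decision Processes:\\ Minimax Regret with $\tO(d|\A|N)$ Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reinforcement learning with $d$ linear features offers two kinds of algorithms. Q-learning handles a transition in time linear in $d$ and then forgets it, but it can diverge. Optimistic least-squares value iteration attains the minimax regret, but the versions that do so store every transition and spend at least $d^2$ operations on each. We show that the advantages of both can be had together. For linear Markov decision processes with horizon $H$, action set $\A$ and adversarial initial states, we give an algorithm whose regret over $K$ episodes is $\tO(d\sqrt{H^3K}+d^5H^4)$. It processes the $N=HK$ transitions with $\tO(d|\A|N+d^{11}H^7|\A|)$ operations and stores only $\tO(d^8H^6)$ of them. The method adapts a device from stochastic Newton methods: every observation contributes first-order information, while only a Bernoulli subsample contributes second-order information.
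\end{abstract}

\noindent\textbf{Keywords:} reinforcement learning, linear function approximation, minimax regret, stochastic Newton methods, streaming

\section{Introduction}

We study a learner who interacts with an unknown Markov decision process (MDP) for $K$ episodes of $H$ steps. In episode $k$, it starts from a state $s_{k,1}$ and follows a policy $\pi_k$. Its goal is to keep the regret
\begin{equation}\label{eq:regret}
\mathrm{Reg}(K)=\sum_{k=1}^{K}\big(V_1^*(s_{k,1})-V_1^{\pi_k}(s_{k,1})\big)
\end{equation}
small, where $V^\pi_1$ is the expected total reward of $\pi$ and $V^*_1$ is its optimal value. The state space may be infinite, but rewards and transitions are linear in a known feature vector $\phi(s,a)\in\R^d$ \citep{jin2020}. The minimax regret for this model is $d\sqrt{H^3K}$, up to logarithmic factors, once $K$ is large \citep{zhou2021,he2023,agarwal2023}.

\medskip
We treat the $N=HK$ transitions as a stream. Evaluating one linear function on every action costs $d|\A|$ operations. This is the cost of a step of Q-learning, whose memory does not grow with $N$. Value iteration is harder to run on a stream, because it repeatedly regresses a \emph{new} function $U$ of the next state on the features of \emph{all past} transitions $(\phi_j,r_j,s'_j)$.

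\medskip
We replace that regression by an estimate of the form
\begin{equation}\label{eq:est}
\widehat w_k(U,e)=\hL_k^{-1}\Bigg(\sum_{j\le k}\frac{e_j}{\sigma_j^2}\,\phi_j+\sum_{j\le k}\frac{Z_j}{p_j\sigma_j^2}\big(r_j+U(s'_j)-e_j\big)\phi_j\Bigg),
\qquad
\hL_k=\frac{I}{H^2}+\sum_{j\le k}\frac{Z_j}{p_j\sigma_j^2}\,\phi_j\phi_j^\top .
\end{equation}
Here $\sigma_j^{-2}$ is a weight, $Z_j$ is a Bernoulli variable with mean $p_j$, and $e_j$ is a temporal-difference error computed when transition $j$ arrives. The first sum does not depend on $U$ and costs $\cO(d)$ per transition. The other two sums involve only the transitions with $Z_j=1$, which we call the \emph{buffer}.

\medskip
With $p_j\equiv1$, the errors $e_j$ cancel and \eqref{eq:est} is the regression of weighted least-squares value iteration. With $e_j\equiv0$, it is a regression on an importance sample, whose accuracy is limited by the size of the buffer. The errors $e_j$ serve as control variates that remove this limit.

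\medskip
Our question is the following: \emph{can a learner attain the minimax regret in linear MDPs at the cost per step of Q-learning, and with a memory that is only polylogarithmic in the number of episodes?}

\paragraph{Contributions.} We answer yes, up to logarithmic factors and additive terms that are polynomial in $d$ and $H$. With high probability, our algorithm has
\[
\text{regret }\tO\big(d\sqrt{H^3K}+d^5H^4\big),\qquad
\tO\big(d|\A|N+d^{11}H^7|\A|\big)\text{ operations},\qquad
\tO\big(d^8H^6\big)\text{ stored transitions}
\]
(Theorems~\ref{thm:regret} and~\ref{thm:cost}). To our knowledge, no earlier minimax algorithm for linear MDPs has either a cost per step below $d^2$ or a memory sublinear in $K$.

\medskip
The main new step is the choice of $p_j$. When a transition arrives, the learner knows intervals that contain every value it will later assign to that transition. We keep the transition with probability proportional to the \emph{squared} width of these intervals. This makes the sampling noise negligible for all future regression targets at once. Moreover, the squared widths have a polylogarithmic sum in $K$, although the widths themselves can sum to order $\sqrt K$.

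\paragraph{Related work.} Our starting point is the streaming Newton method of \citet{gbw2023}. It uses every observation for the gradient, admits a rank-one Hessian update only when a Bernoulli variable equals one, and changes the parameter once per batch. It is asymptotically efficient with $\cO(dN)$ operations; see also \citet{gbps2026}. These results concern independent data and a fixed objective. In our problem the data depend on the learner, the regression target keeps changing, and exploration requires confidence bounds at every time.

\medskip
For tabular MDPs, \citet{jin2018} proved $\sqrt K$ regret for Q-learning, and \citet{zhang2020} reached the minimax rate without storing a model. With linear features, Q-learning can diverge \citep{baird1995}. The algorithm of \citet{jin2020} has regret $\tO(\sqrt{d^3H^4K})$, and \citet{wang2021} obtain this bound with rare policy changes. The minimax rate was attained by \citet{he2023} and \citet{agarwal2023}; the former prove the bound $\tO(d\sqrt{H^3K}+d^7H^8)$. All four algorithms keep the whole history and evaluate a $d\times d$ quadratic form for each action at each step. The closest streaming result is that of \citet{zanette2022}, who obtain $\sqrt K$ regret with memory essentially independent of $K$. Their regret is not minimax, and their updates cost order $d^2$. In linear bandits, cheaper updates have been obtained under conditions on the spectrum or the diversity of the features \citep{kuzborskij2019,ding2021}.

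\medskip
We borrow several tools. From \citet{he2023} we take the monotone upper and lower value functions, the form of the variance weights, and the separation of the noise of $V^*$ from a small remainder. Weights that also account for leverage appear in \citet{zhou2022}, and the determinant rule for changing policy is due to \citet{abbasi2011}. Control variates of the type in \eqref{eq:est} are standard in optimization \citep{johnson2013,defazio2014} and in tabular reinforcement learning \citep{sidford2018,zhang2020}. Sampling rows online by leverage is due to \citet{cohen2016}. \citet{kong2021} use such sampling to compute bonuses and limit policy changes, while still regressing on all data. Our bonus estimate combines the median sketch of \citet{indyk2006} with the resampling idea of \citet{cn2020}.

\paragraph{Organization.} Section~\ref{sec:frame} states the model. Section~\ref{sec:sub} gives two concentration results for the matrix $\hL_k$, and Section~\ref{sec:weight} chooses the weights and probabilities in \eqref{eq:est}. Section~\ref{sec:app} builds the algorithm and states the main theorems. Proofs are in Appendix~\ref{sec:proofs}.

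\paragraph{Notations.} We write $\|x\|_M=(x^\top Mx)^{1/2}$, and $[x]$ for the projection of a real number onto $[0,H]$. The function $\psi(x)=x^2/(2H)$ is nondecreasing and $1$-Lipschitz on $[0,H]$. For a failure probability $\delta\in(0,1)$, we set
\[
L=\ln(3dHK/\delta),\qquad D=d\ln(25HK).
\]
The letter $C$ denotes an absolute constant that may change from line to line. The notation $\cO$ hides absolute constants, and $\tO$ also hides powers of $L$ and $\ln|\A|$.

\section{Theoretical Framework}\label{sec:frame}

The action set $\A$ is finite. The initial state $s_{k,1}$ is chosen by an adversary who may see the whole past, including the learner's past random draws. At step $h$, the learner plays $a_{k,h}$ in state $s_{k,h}$. It then observes a reward $r_{k,h}\in[0,1]$ and a state $s_{k,h+1}$, whose joint law depends only on $(h,s_{k,h},a_{k,h})$. For a function $U$ of the state, let
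\[
P_hU(s,a)=\E[U(s')\mid h,s,a],\qquad \T_hU(s,a)=\E[r+U(s')\mid h,s,a].
\]
The optimal values satisfy $V^*_{H+1}=0$, $Q_h^*=\T_hV^*_{h+1}$ and $V_h^*=\max_aQ_h^*(\cdot,a)$. We write $\phi_{k,h}=\phi(s_{k,h},a_{k,h})$, and $\V_{k,h}$ for the conditional variance of $V^*_{h+1}(s_{k,h+1})$ given $(s_{k,h},a_{k,h})$.

\begin{ass}\label{ass:lin}
We have $\|\phi(s,a)\|\le1$ for all $(s,a)$. For each $h$ and each measurable $U$ with values in $[0,H]$, there is a vector $\theta_h[U]$ such that $\T_hU=\ip{\phi}{\theta_h[U]}$ and $\|\theta_h[U]\|\le2H\sqrt d$.
\end{ass}

This holds in the linear MDPs of \citet{jin2020}. No coverage or eigenvalue condition is imposed. The case $H=1$ is the linear contextual bandit with adaptively chosen contexts.

\begin{ass}\label{ass:comp}
A feature vector $\phi(s,a)$ can be obtained in $\cO(d)$ operations. Arithmetic on real numbers, square roots, rounding, and scalar uniform or Gaussian draws have unit cost.
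\end{ass}

Assumption~\ref{ass:comp} is used only to count operations.

\section{Subsampled Least-Squares Methods}\label{sec:sub}

In this section we fix a step $h$ and omit it from the notation. Let $\sigma_k\ge1$ and $p_k\in[1/K,1]$. Given everything that precedes it, including $\phi_k$, $\sigma_k$ and $p_k$, the variable $Z_k$ is Bernoulli with mean $p_k$. With $\hL_k$ as in \eqref{eq:est}, put
\[
x_k=\phi_k/\sigma_k,\qquad \Lambda_k=H^{-2}I+\sum_{j\le k}x_jx_j^\top,\qquad \tau_k=\|x_k\|_{\hL_{k-1}^{-1}} .
\]
The algorithm never forms the full matrix $\Lambda_k$. The first result shows that $\hL_k$ dominates it up to a constant, however the features are chosen.

\begin{thm}\label{thm:matrix}
Let $\Gamma>0$. With probability at least $1-e^{D-\Gamma}$, the following holds for every $k\le K$: if $p_j\ge\min\{1,\Gamma\tau_j^2\}$ for all $j\le k$, then $\Lambda_k\preceq6\hL_k$.
\end{thm}

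The second result is a Bernstein inequality normalized by the subsampled matrix.

\begin{thm}\label{thm:bern}
Let $(\mathcal H_k)$ be a filtration such that $x_k$ and $\hL_{k-1}$ are $\mathcal H_k$-measurable. Let $\xi_k$ be integrable and $\mathcal H_{k+1}$-measurable, with
\[
\E[\xi_k\mid\mathcal H_k]=0,\qquad \E[\xi_k^2\mid\mathcal H_k]\le v,\qquad |\xi_k|\tau_k\le a
\]
for constants $v,a>0$. Then, for any $t>0$, with probability at least $1-e^{D-t}$, every $k\le K$ with $\Lambda_k\preceq6\hL_k$ satisfies
\[
\Big\|\sum_{j\le k}\xi_jx_j\Big\|_{\hL_k^{-1}}\le5\sqrt{vt}+3at .
\]
\end{thm}

In particular, the bound is constant when $v$ and $a$ are of order $1/t$. A small enough noise can therefore be controlled over a very large class of regression targets at no cost.

\section{The Variance-Weighted Version}\label{sec:weight}

We now choose $\sigma$, $e$ and $p$. Suppose that episode $k$ is run with functions $V^-_{k,h}$ and $V^+_{k,h}$ with values in $[0,H]$, fixed before it starts. A function $V$ is \emph{bracketed at $(k,h)$} if $V^-_{k,h}\le V\le V^+_{k,h}$ at every state.

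Suppose also that, on choosing $a_{k,h}$, the learner computes two predictions $q^+_{k,h},q^\circ_{k,h}\in[0,H]$ and a width $\omega_{k,h}\in[0,2H]$. They predict $\T_hV$ and $\T_h\psi(V)$ for bracketed $V$, and Section~\ref{sec:app} constructs them. At step $H+1$, all these functions and numbers are zero. For a parameter $\Gamma\ge4$, define
\begin{align}
\sigma_{k,h}^2&=H+\max\big\{0,\;2Hq^\circ_{k,h}-(q^+_{k,h})^2\big\}+2\Gamma H\omega_{k,h},\label{eq:sigma}\\
e_{k,h}&=r_{k,h}+q^+_{k,h+1}-q^+_{k,h},\qquad
e^\circ_{k,h}=r_{k,h}+\psi(q^+_{k,h+1})-q^\circ_{k,h},\label{eq:td}\\
p_{k,h}&=\min\Big\{1,\;\max\Big\{\frac1K,\;\frac{\Gamma(\omega_{k,h}+\omega_{k,h+1})^2}{\sigma_{k,h}^2}\Big\}\Big\}.\label{eq:p}
\end{align}
The variables $Z_{k,h}$ are drawn at the end of the episode. The estimate \eqref{eq:est} built from the transitions at step $h$ is denoted by $\widehat w_{k,h}$.

\medskip
We call step $(k,h)$ \emph{regular} if the following conditions hold, where $P_h$ and $\T_h$ are evaluated at $(s_{k,h},a_{k,h})$.
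\begin{enumerate}
\item[(R1)] $V^*_{h+1}$ is bracketed at $(k,h+1)$, and $P_h(V^+_{k,h+1}-V^-_{k,h+1})\le\omega_{k,h}$.
\item[(R2)] If $V$ is bracketed at $(k,h+1)$, then $|\T_hV-q^+_{k,h}|\le\omega_{k,h}$ and $|\T_h\psi(V)-q^\circ_{k,h}|\le\omega_{k,h}$.
\item[(R3)] If $V$ is bracketed at $(k,h)$, then $|V(s_{k,h})-q^+_{k,h}|\le\omega_{k,h}$.
\item[(R4)] $\|\phi_{k,h}\|_{\hL_{k-1,h}^{-1}}\le\omega_{k,h}$.
\end{enumerate}
Whether a step is regular is determined before its reward and next state are drawn. Finally, set
\[
t_0=D+\ln(20H/\delta),\qquad \beta=5\sqrt{2t_0}+2\sqrt d+23=\cO(\sqrt{dL}).
\]

\begin{thm}\label{thm:conf}
Suppose Assumption~\ref{ass:lin} holds. Let $\mathcal V$ be a fixed finite class of functions with values in $[0,H]$, and let $\Gamma\ge D+\ln(40H|\mathcal V|/\delta)$. With probability at least $1-\delta/4$, the following holds for every $h$ and every $k\ge0$ such that all steps of episodes $1,\dots,k$ are regular. First, $\Lambda_{k,h}\preceq6\hL_{k,h}$. Second, if $V\in\mathcal V$ is bracketed at $(j,h+1)$ for all $j\le k$, then
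\[
\big\|\widehat w_{k,h}(V,e)-\theta_h[V]\big\|_{\hL_{k,h}}\le\beta-1
\quad\text{and}\quad
\big\|\widehat w_{k,h}(\psi(V),e^\circ)-\theta_h[\psi(V)]\big\|_{\hL_{k,h}}\le\beta-1 .
\]
\end{thm}

The radius has the same order as for a single regression on the full data. It depends neither on $|\mathcal V|$ nor on the fraction of transitions that is discarded.

\section{Application to Optimistic Value Iteration}\label{sec:app}

The algorithm uses \eqref{eq:sigma}--\eqref{eq:p} with $\Gamma=c\,d^3HL^2$, where $c$ is a sufficiently large absolute constant. For each $h$, it maintains the buffer, the two running sums $\sum_je_{j,h}\phi_{j,h}/\sigma^2_{j,h}$ and $\sum_je^\circ_{j,h}\phi_{j,h}/\sigma^2_{j,h}$, and the inverse and determinant of $\hL_{k,h}$. The last two are updated by the Sherman--Morrison formula and the matrix determinant lemma, and only when $Z_{k,h}=1$.

\subsection{Planning on the Buffer}

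Start from $V_h^+=H-h+1$ and $V_h^-=0$ for $h\le H+1$. The algorithm takes a \emph{snapshot} before the first episode, with $k=0$. It takes another after episode $k$ whenever, for some $h$, $\det\hL_{k,h}$ exceeds twice its value at the previous snapshot.

Let $\operatorname{rd}$ round each entry of a vector or matrix to the nearest multiple of $1/(4dK^2)$. A snapshot computes, for $h=H,\dots,1$ in this order,
\begin{equation}\label{eq:snap}
w_h^\pm=\operatorname{rd}\widehat w_{k,h}(V^\pm_{h+1},e),\qquad
w_h^\circ=\operatorname{rd}\widehat w_{k,h}(\psi(V^+_{h+1}),e^\circ),\qquad
M_h=\operatorname{rd}\big(\tfrac32\hL_{k,h}^{-1}\big).
\end{equation}
It then defines the bonus $b_h=\beta\|\phi\|_{M_h}$ and, before moving to $h-1$, updates
\begin{equation}\label{eq:update}
V_h^+\leftarrow\min\Big\{V_h^+,\big[\max_a\big(\ip{\phi}{w_h^+}+b_h\big)\big]\Big\},\qquad
V_h^-\leftarrow\max\Big\{V_h^-,\big[\max_a\big(\ip{\phi}{w_h^-}-b_h\big)\big]\Big\}.
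\end{equation}
The functions in force during episode $k$ are the $V^\pm_{k,h}$ of Section~\ref{sec:weight}. They are represented by the list of snapshots and are evaluated only at the next states stored in the buffer. Rounding serves to place them in a finite class.

\subsection{Acting with $\tO(d|\A|)$ Operations}

An exact bonus costs $d^2$ operations, so the algorithm estimates it. At the outset it draws a matrix $G\in\R^{n\times d}$ with independent standard Gaussian entries, where $n=\lceil c(d+L)\rceil$. At each snapshot it computes a Cholesky factorization $M_h=R_h^\top R_h$ and stores $GR_h$.

Let $m$ be the smallest odd integer above $8\ln(10|\A|HK/\delta)$. In state $s$ at step $h$, for each action $a$, the algorithm draws $m$ fresh indices $i_1,\dots,i_m$ uniformly and independently from $\{1,\dots,n\}$. It sets
\[
\widehat b(a)=10\beta\cdot\operatorname{median}\big\{\,|(GR_h\phi(s,a))_{i_l}|:\ l\le m\big\},
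\]
and plays an action maximizing $\ip{\phi(s,a)}{w_h^+}+\widehat b(a)$. With $\phi$ and $\widehat b$ taken at that action, it records
\begin{equation}\label{eq:q}
q^\pm_{k,h}=\big[\ip{\phi}{w_h^\pm}\pm\widehat b\big],\qquad
q^\circ_{k,h}=\big[\ip{\phi}{w^\circ_h}\big],\qquad
\omega_{k,h}=|q^+_{k,h}-q^-_{k,h}|+\min\{\widehat b,H\}.
\end{equation}
This rule is the randomized policy $\pi_k$ in \eqref{eq:regret}.

\subsection{Regret, Operations and Memory}

\begin{thm}\label{thm:regret}
Suppose Assumption~\ref{ass:lin} holds. Then, with probability at least $1-\delta$,
\[
\mathrm{Reg}(K)\le C\big(dL\sqrt{H^3K}+d^5H^4L^4\big)
\qquad\text{and}\qquad
\sum_{k,h}Z_{k,h}\le Cd^8H^6L^6 .
\]
Moreover, the number of snapshots is always $\cO(dHL)$.
\end{thm}

Up to the factor $L$, the leading term matches the lower bound of \citet{zhou2021}, which is a worst case over finite action sets. With $J$ snapshots and a buffer of size $S$, the number of operations is of order
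\begin{equation}\label{eq:ops}
\underbrace{m\,d|\A|N}_{\text{acting and running sums}}
+\underbrace{d^2S}_{\text{rank-one updates}}
+\underbrace{d^2|\A|JS}_{\text{planning}}
+\underbrace{JHd^2(d+L)}_{\text{factorizations}} .
\end{equation}
Only the first term grows faster than a power of $\ln K$.

\begin{thm}\label{thm:cost}
Suppose Assumptions~\ref{ass:lin} and~\ref{ass:comp} hold. On the event of Theorem~\ref{thm:regret}, the algorithm performs
\[
\cO\big(d|\A|N(L+\ln|\A|)+d^{11}H^7|\A|L^7\big)
\]
operations in total and stores $\cO(d^9H^6|\A|L^6)$ real numbers.
\end{thm}

Thus, for $K\ge d^{10}H^6L^6$, the regret is minimax and the average cost of a step is that of Q-learning, each up to one logarithmic factor. Apart from logarithms, this range contains the range $K\ge d^{12}H^{13}$ in which the bound of \citet{he2023} is minimax.

\section*{Conclusions and Future Work}

Minimax regret in linear MDPs requires neither the full history nor quadratic work per transition. Running sums of temporal-difference errors carry the statistical precision. A buffer of size polylogarithmic in $K$ supplies the Gram matrix and corrects those sums when the value function changes.

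\medskip
\textbf{Future work.} The results are theoretical, and we leave three questions open. (a) \emph{Shorter runs:} the additive terms have high degree, and we do not know whether the linear cost can be attained for every $K$. (b) \emph{Latency:} the operation count is amortized, since planning occurs in bursts between episodes. A bound for each step would require planning with a delay. (c) \emph{Nonlinear models:} the first sum in \eqref{eq:est} compresses the discarded data into one vector, which relies on linearity.

\appendix
\section{Proofs}\label{sec:proofs}

We use four standard facts.
\begin{enumerate}
\item[(F1)] \citep{freedman1975} Let $(Y_j)$ be martingale differences with $|Y_j|\le a$, and let $v,t>0$. With probability at least $1-e^{-t}$, every $k$ with $\sum_{j\le k}\E[Y_j^2\mid\text{past}]\le v$ satisfies $\sum_{j\le k}Y_j\le\sqrt{2vt}+2at$.
\item[(F2)] Let $X_j\in[0,R]$ be adapted, with conditional means $\bar X_j$, and let $\kappa\in(0,1]$. Each of the inequalities
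\[
\sum_j\bar X_j\le(1+\kappa)\sum_jX_j+2Rt/\kappa,\qquad \sum_jX_j\le2\sum_j\bar X_j+Rt
\]
holds with probability at least $1-e^{-t}$. This follows from Markov's inequality and the bound $\E[e^{yX_j/R}\mid\text{past}]\le\exp((e^y-1)\bar X_j/R)$, with $y=-\kappa$ and $y=1$.
\item[(F3)] \citep[Lemma 11]{abbasi2011} We have $\sum_{k\le K}\min\{1,\|x_k\|^2_{\Lambda_{k-1}^{-1}}\}\le2\ln(\det\Lambda_K/\det\Lambda_0)$.
\item[(F4)] \citep{vc1971} For a class of sets of VC dimension $v$ and $n\ge C(v+\ln(2/\delta))$ i.i.d.\ points, all empirical frequencies are within $0.1$ of the true probabilities, with probability at least $1-\delta$.
\end{enumerate}

Since $\|x_j\|\le1$ and $p_j\ge1/K$, we always have
\begin{equation}\label{eq:range}
H^{-2}I\preceq\Lambda_k\preceq2K^2I,\qquad H^{-2}I\preceq\hL_k\preceq2K^2I .
\end{equation}
Fix a $1/(12K)$-net $\mathcal N$ of the Euclidean ball of radius $H$, with $|\mathcal N|\le(1+24HK)^d\le e^D$. By \eqref{eq:range}, if $\|u_0\|_{\hL_k}=7/8$, then there is $u\in\mathcal N$ such that
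\begin{equation}\label{eq:net}
\|u-u_0\|_{\Lambda_k}\le\tfrac18,\qquad\|u-u_0\|_{\hL_k}\le\tfrac18,\qquad\text{and hence}\quad\|u\|_{\hL_j}\le1\ \text{ for all }j\le k .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:matrix}}

Fix $u\in\mathcal N$. Let $X_j=\ip{u}{x_j}^2$ if $\|u\|_{\hL_{j-1}}\le1$ and $p_j\ge\min\{1,\Gamma\tau_j^2\}$, and let $X_j=0$ otherwise. This variable is determined before $Z_j$, and $X_j\le\tau_j^2$.

If $p_j<1$, then $\Gamma X_j/p_j\le1$. Since $1-e^{-y}\ge y/2$ on $[0,1]$,
\[
\E\big[e^{-\Gamma X_jZ_j/p_j}\mid\text{past}\big]=1-p_j\big(1-e^{-\Gamma X_j/p_j}\big)\le e^{-\Gamma X_j/2}.
\]
The same bound is immediate if $p_j=1$. Hence $\exp(\Gamma\sum_{j\le k}(X_j/2-X_jZ_j/p_j))$ is a supermartingale. By Ville's inequality and a union bound, with probability at least $1-e^{D-\Gamma}$,
\[
\sum_{j\le k}X_j\le2\sum_{j\le k}\frac{Z_j}{p_j}X_j+2\qquad\text{for all }k\le K\text{ and }u\in\mathcal N .
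\]
Let $k$ satisfy the condition of the theorem. Take any $u_0$ with $\|u_0\|_{\hL_k}=7/8$, and take $u$ as in \eqref{eq:net}. Then $X_j=\ip{u}{x_j}^2$ for all $j\le k$, so $\|u\|^2_{\Lambda_k}\le2\|u\|^2_{\hL_k}+2\le4$. It follows that $\|u_0\|_{\Lambda_k}\le17/8$. Since $(17/7)^2<6$, we obtain $\Lambda_k\preceq6\hL_k$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bern}}

For $u\in\mathcal N$, let $Y_j=\xi_j\ip{u}{x_j}\mathbf 1\{\|u\|_{\hL_{j-1}}\le1\}$. These are martingale differences with $|Y_j|\le|\xi_j|\tau_j\le a$. Apply (F1) with variance bound $6v$ to each $u\in\mathcal N$, and work on the intersection of these events.

Let $k$ satisfy $\Lambda_k\preceq6\hL_k$, and assume that $y=\sum_{j\le k}\xi_jx_j$ is nonzero. Take $u_0=\frac78\hL_k^{-1}y/\|y\|_{\hL_k^{-1}}$, and take $u$ as in \eqref{eq:net}. All indicators up to time $k$ equal one, and the conditional variances sum to at most $v\|u\|^2_{\Lambda_k}\le6v$. Therefore
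\[
\tfrac34\|y\|_{\hL_k^{-1}}\le\ip{u}{y}=\sum_{j\le k}Y_j\le\sqrt{12vt}+2at ,
\]
which implies the claim. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:conf}}

Fix $h$ and omit it where possible. A prime refers to step $h+1$, and $V^*$ stands for $V^*_{h+1}$. Write
\[
\epsilon_j(U)=r_j+U(s_j')-\T U(s_j,a_j).
\]

\paragraph{The weights.} Consider a regular step, and let $\bar r\in[0,1]$ be its mean reward. We have
\[
2H\,\T\psi(V^*)-(\T V^*)^2=\V_j+\bar r\,(2H-2PV^*-\bar r).
\]
This lies in $[\V_j,\V_j+2H]$, because $0\le PV^*\le H-1$. By (R1) and (R2), it differs from $2Hq_j^\circ-(q_j^+)^2$ by at most $4H\omega_j$. Since $\Gamma\ge4$,
\begin{equation}\label{eq:sigbounds}
H+\V_j+\Gamma H\omega_j\le\sigma_j^2\le3H+\V_j+3\Gamma H\omega_j .
\end{equation}
Together with (R4), this gives
\begin{equation}\label{eq:tau}
\tau_j\le\omega_j/\sigma_j,\qquad H\tau_j/\sigma_j\le H\omega_j/\sigma_j^2\le1/\Gamma .
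\end{equation}
In particular, $p_j\ge\min\{1,\Gamma\tau_j^2\}$ by \eqref{eq:p}. Theorem~\ref{thm:matrix} now gives the first assertion for all $h$, except with probability $He^{D-\Gamma}\le\delta/40$.

\paragraph{Decomposition of the error.} Fix $V\in\mathcal V$. Let $(U,U^*,f)$ be either $(V,V^*,e)$ or $(\psi(V),\psi(V^*),e^\circ)$. Substituting $r_j+U(s_j')=\ip{\phi_j}{\theta[U]}+\epsilon_j(U)$ in \eqref{eq:est} gives
\begin{equation}\label{eq:dec}
\hL_k\big(\widehat w_k(U,f)-\theta[U]\big)=-H^{-2}\theta[U]+\sum_{j\le k}\big(\xi_j^{(1)}+\xi_j^{(2)}+\xi_j^{(3)}\big)x_j ,
\end{equation}
where
\[
\xi_j^{(1)}=\frac{\epsilon_j(U^*)}{\sigma_j},\qquad
\xi_j^{(2)}=\frac{\epsilon_j(U)-\epsilon_j(U^*)}{\sigma_j},\qquad
\xi_j^{(3)}=\Big(\frac{Z_j}{p_j}-1\Big)\frac{\epsilon_j(U)-f_j}{\sigma_j}.
\]
The first term of \eqref{eq:dec} has $\hL_k^{-1}$-norm at most $\|\theta[U]\|/H\le2\sqrt d$.

We apply Theorem~\ref{thm:bern} to the three sums after multiplying their terms by suitable indicators. Under the conditions of the theorem being proved, all these indicators equal one for $j\le k$.

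\paragraph{Noise of the optimal value.} Let $\mathcal H_j$ be the history just before the transition at step $(j,h)$. Multiply $\xi_j^{(1)}$ by the indicator that this step is regular. The result is conditionally centered. Since $\psi$ is $1$-Lipschitz, its conditional variance is at most $(\frac12+2\V_j)/\sigma_j^2\le2$. Also $|\epsilon_j(U^*)|\le H$, so \eqref{eq:tau} gives $|\xi_j^{(1)}|\tau_j\le1/\Gamma$. With $t=t_0\le\Gamma$, the first sum has norm at most $5\sqrt{2t_0}+3$.

This sum does not depend on $V$. The failure probability, over all $h$ and both choices of $U^*$, is at most $2He^{D-t_0}=\delta/10$.

\paragraph{Noise of the remainder.} Keep the same filtration. Multiply $\xi_j^{(2)}$ by the indicator that step $(j,h)$ is regular and $V$ is bracketed at $(j,h+1)$. On this event,
\[
|U-U^*|\le V^+_{j,h+1}-V^-_{j,h+1}\le H .
\]
By (R1) and \eqref{eq:tau}, the conditional variance is at most $H\omega_j/\sigma_j^2\le1/\Gamma$, and $|\xi_j^{(2)}|\tau_j\le2/\Gamma$. With $t=\Gamma$, the second sum has norm at most $11$.

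\paragraph{Sampling noise.} Now let $\mathcal H_j$ be the history just before $Z_{j,h}$ is drawn. Multiply $\xi_j^{(3)}$ by the indicator that all steps of episode $j$ are regular and $V$ is bracketed at $(j,h+1)$. By \eqref{eq:td},
\begin{align*}
\epsilon_j(V)-e_j&=\big(V(s_j')-q^+_{j,h+1}\big)-\big(\T V-q_{j,h}^+\big),\\
\epsilon_j(\psi(V))-e_j^\circ&=\big(\psi(V(s_j'))-\psi(q^+_{j,h+1})\big)-\big(\T\psi(V)-q^\circ_{j,h}\big).
\end{align*}
Condition (R3) at step $h+1$ and condition (R2) at step $h$ give $|\epsilon_j(U)-f_j|\le\Omega_j:=\omega_j+\omega_j'$. For $h=H$, the first parentheses vanish and the same bound holds.

If $p_j=1$, then $\xi_j^{(3)}=0$. Otherwise $p_j\ge\Gamma\Omega_j^2/\sigma_j^2$. Then both the conditional variance and $|\xi_j^{(3)}|\tau_j$ are at most $\Omega_j^2/(p_j\sigma_j^2)\le1/\Gamma$, by \eqref{eq:tau}. With $t=\Gamma$, the third sum has norm at most $8$.

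\paragraph{Conclusion.} The last two bounds hold for all $h$, all $V\in\mathcal V$ and both choices of $U$, except with probability $4H|\mathcal V|e^{D-\Gamma}\le\delta/10$. The total failure probability is below $\delta/4$. By \eqref{eq:dec}, the error is at most $2\sqrt d+5\sqrt{2t_0}+22=\beta-1$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:regret}}

\paragraph{Snapshots and rounding.} Between consecutive snapshots, $\prod_h\det\hL_{k,h}$ more than doubles. By \eqref{eq:range}, there are at most $J_0=1+dH\log_2(2H^2K^2)=\cO(dHL)$ snapshots.

Let $\bar\Lambda_h$ be the value of the subsampled matrix at the snapshot in force during episode $k$. The eigenvalues of $\bar\Lambda_h^{-1}\hL_{k-1,h}$ are at least $1$ and have product at most $2$. Hence $\bar\Lambda_h\preceq\hL_{k-1,h}\preceq2\bar\Lambda_h$.

Rounding changes a matrix by at most $1/(4K^2)$ in operator norm. By \eqref{eq:range}, it changes a vector by at most $1$ in the $\bar\Lambda_h$-norm, and $\bar\Lambda_h^{-1}\preceq M_h\preceq2\bar\Lambda_h^{-1}$. Consequently,
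\begin{equation}\label{eq:M}
\hL_{k-1,h}^{-1}\preceq\bar\Lambda_h^{-1}\preceq M_h\preceq4\hL_{k-1,h}^{-1}.
\end{equation}

\paragraph{A finite class.} Let $\mathcal V$ consist of the functions obtained from one of the constants $0,\dots,H$ by at most $J_0$ updates of the form \eqref{eq:update}, with parameters on the rounding grid that satisfy
\[
\|w\|\le H(2\sqrt d+\beta),\qquad 0\preceq M\preceq2H^2I .
\]
Each of the $d+d^2$ entries of an update has at most $e^{CL}$ possible values. Hence $\ln|\mathcal V|\le CJ_0d^2L\le Cd^3HL^2$. This class does not depend on $\Gamma$, so Theorem~\ref{thm:conf} applies when $c$ is large enough.

\paragraph{The estimated bonuses.} The sets $\{g:0.1\le|\ip{g}{u}|\le2\}$, for unit vectors $u$, are Boolean combinations of four halfspaces. Their VC dimension is $\cO(d)$, and each has Gaussian measure above $0.87$. By (F4), except with probability $\delta/10$, the following holds for \emph{all} $y\in\R^d$: at least $3n/4$ coordinates of $Gy$ have modulus in $[0.1\|y\|,2\|y\|]$.

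Given this, Hoeffding's inequality shows that a median of $m$ freshly sampled moduli leaves this interval with conditional probability at most $e^{-m/8}$. Take $y=R_h\phi(s,a)$ and apply a union bound. Except with an additional probability $\delta/10$,
\begin{equation}\label{eq:sketch}
b_h(s_{k,h},a)\le\widehat b(a)\le20\,b_h(s_{k,h},a)\qquad\text{for all }k,\ h\text{ and }a .
\end{equation}
From now on, we work on the event where \eqref{eq:sketch} and the conclusion of Theorem~\ref{thm:conf} hold. Its probability is at least $1-\delta/2$.

\paragraph{All steps are regular.} Call a snapshot \emph{accurate} if, for every $h$, the updated functions belong to $\mathcal V$, satisfy $V_h^-\le V_h^*\le V_h^+$, and
\begin{equation}\label{eq:acc}
\big|\ip{\phi}{w_h^\pm}-\T_hV^\pm_{h+1}\big|\le b_h,\qquad
\big|\ip{\phi}{w_h^\circ}-\T_h\psi(V^+_{h+1})\big|\le b_h
\end{equation}
at all state-action pairs. We show by induction on time that all snapshots are accurate and all steps are regular.

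Consider a snapshot taken after episode $k\ge0$, and assume the claim for everything before it. We argue backward in $h$, starting from $V^\pm_{H+1}=0$. Suppose that the updated functions $V^\pm_{h+1}$ belong to $\mathcal V$ and enclose $V^*_{h+1}$. The updates \eqref{eq:update} are monotone, so both functions are bracketed at $(j,h+1)$ for all $j\le k$.

By Theorem~\ref{thm:conf} and the bound on rounding, each vector in \eqref{eq:snap} is within $\beta$ of its target $\theta_h[\cdot]$ in the $\hL_{k,h}$-norm. The Cauchy--Schwarz inequality then gives \eqref{eq:acc}. By \eqref{eq:range}, these vectors have norm at most $H(2\sqrt d+\beta)$, so the updated $V_h^\pm$ belong to $\mathcal V$. Finally,
\[
\ip{\phi}{w_h^-}-b_h\le\T_hV^-_{h+1}\le Q_h^*\le\T_hV^+_{h+1}\le\ip{\phi}{w_h^+}+b_h ,
\]
so $V_h^-\le V_h^*\le V_h^+$ is preserved. The snapshot is therefore accurate.

Next consider a step $(k,h)$ played under an accurate snapshot. Let $b_{k,h}=b_h(s_{k,h},a_{k,h})$. The played action maximizes $\ip{\phi}{w_h^+}+\widehat b$, so \eqref{eq:update} and \eqref{eq:sketch} give
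\begin{equation}\label{eq:brV}
q^-_{k,h}\le V^-_{k,h}(s_{k,h})\le V^+_{k,h}(s_{k,h})\le q^+_{k,h}.
\end{equation}
Since $0\le V^\pm_{k,h+1}\le H-h$, the numbers $\T_hV^\pm_{k,h+1}$ and $\T_h\psi(V^+_{k,h+1})$ lie in $[0,H]$. Thus \eqref{eq:sketch} and \eqref{eq:acc} give, at the played pair,
\begin{equation}\label{eq:brQ}
\T_hV^-_{k,h+1}-21b_{k,h}\le q^-_{k,h}\le\T_hV^-_{k,h+1}\le\T_hV^+_{k,h+1}\le q^+_{k,h}\le\T_hV^+_{k,h+1}+21b_{k,h}.
\end{equation}
Now (R3) follows from \eqref{eq:brV}. Condition (R1) and the first half of (R2) follow from \eqref{eq:brQ}. For the second half, any $V$ bracketed at $(k,h+1)$ satisfies
\[
|\T_h\psi(V)-q^\circ_{k,h}|\le P_h(V^+_{k,h+1}-V^-_{k,h+1})+\min\{b_{k,h},H\}\le\omega_{k,h}.
\]
Lastly, \eqref{eq:range} and \eqref{eq:M} give
\begin{equation}\label{eq:lev}
\|\phi_{k,h}\|_{\hL_{k-1,h}^{-1}}\le\min\{b_{k,h},H\}\le\omega_{k,h},
\end{equation}
which is (R4). This completes the induction.

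\medskip
In the rest of the proof we use (F2) or the Azuma--Hoeffding inequality at most $6H$ times. Each use has $t=\ln(12H/\delta)\le CL$, so the additional failure probability is at most $\delta/2$.

\paragraph{Widths in terms of bonuses.} Put
\[
B_1=\sum_{k,h}b_{k,h},\qquad B_2=\sum_{k,h}b_{k,h}^2,\qquad W_{k,h}=|V^+_{k,h}-V^-_{k,h}|(s_{k,h}).
\]
The variable $W_{k,h}$ always lies in $[0,H]$, and $W_{k,h}\le\omega_{k,h}$ by \eqref{eq:brV}. Let $\E_{k,h}$ denote expectation given the history just before the transition at step $(k,h)$. From \eqref{eq:q}, \eqref{eq:sketch} and \eqref{eq:brQ},
\[
\omega_{k,h}\le62\,b_{k,h}+\E_{k,h}W_{k,h+1}.
\]
By Young's and Jensen's inequalities, it follows that
\[
\omega_{k,h}^2\le62^2(1+H)\,b_{k,h}^2+(1+1/H)\,\E_{k,h}W_{k,h+1}^2 .
\]
Sum over $k$, and apply the first inequality of (F2) with $\kappa=1/H$ to $W_{k,h+1}$ and to its square. This yields
\begin{align*}
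\sum_k\omega_{k,h}&\le C\sum_kb_{k,h}+(1+1/H)\sum_k\omega_{k,h+1}+CH^2L,\\
\sum_k\omega^2_{k,h}&\le CH\sum_kb^2_{k,h}+(1+1/H)^2\sum_k\omega^2_{k,h+1}+CH^3L .
\end{align*}
Unroll these recursions using $(1+1/H)^{2H}\le e^2$, and sum over $h$. We obtain
\begin{equation}\label{eq:widths}
\sum_{k,h}\omega_{k,h}\le C(HB_1+H^4L),\qquad\sum_{k,h}\omega_{k,h}^2\le C(H^2B_2+H^5L).
\end{equation}

\paragraph{Total variance.} Let $\E_k$ denote expectation given the past and $s_{k,1}$. Write $V_h^*$ for $V_h^*(s_{k,h})$, and evaluate $P_h$ at the played pair. Whatever the policy, $0\le P_hV^*_{h+1}\le V_h^*\le H$. Hence
\[
\E_k\sum_h\V_{k,h}\le\E_k\sum_h\big((V_h^*)^2-(P_hV^*_{h+1})^2\big)\le2H\,\E_k\sum_h\big(V_h^*-P_hV^*_{h+1}\big)=2HV_1^*\le2H^2 .
\]
Since $0\le\sum_h\V_{k,h}\le H^3$, the second inequality of (F2) gives $\sum_{k,h}\V_{k,h}\le4H^2K+CH^3L$. Combining this with \eqref{eq:sigbounds} and \eqref{eq:widths},
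\begin{equation}\label{eq:sumsig}
\sum_{k,h}\sigma_{k,h}^2\le C\big(H^2K+\Gamma H^2B_1+\Gamma H^5L\big),\qquad\max_{k,h}\sigma_{k,h}^2\le C\Gamma H^2 .
\end{equation}

\paragraph{Sums of bonuses.} By \eqref{eq:lev} and \eqref{eq:sigbounds}, $\tau_{k,h}^2\le H\omega_{k,h}/\sigma_{k,h}^2\le1$. Since also $\Lambda_{k-1,h}\preceq6\hL_{k-1,h}$, fact (F3) and \eqref{eq:range} give $\sum_{k,h}\tau_{k,h}^2\le CdHL$.

By \eqref{eq:M}, $b_{k,h}\le2\beta\sigma_{k,h}\tau_{k,h}$, and we have $\beta^2\le CdL$. The Cauchy--Schwarz inequality and \eqref{eq:sumsig} therefore give
\[
B_1^2\le Cd^2HL^2\big(H^2K+\Gamma H^2B_1+\Gamma H^5L\big),\qquad B_2\le C\Gamma d^2H^3L^2 .
\]
Solving the first inequality and substituting $\Gamma=c\,d^3HL^2$, we find
\begin{equation}\label{eq:B}
B_1\le C\big(dL\sqrt{H^3K}+d^5H^4L^4\big),\qquad B_2\le Cd^5H^4L^4 .
\end{equation}

\paragraph{The regret.} By \eqref{eq:brV} and \eqref{eq:brQ}, $V^+_{k,h}(s_{k,h})\le\T_hV^+_{k,h+1}+21b_{k,h}$. Using $V_1^*\le V^+_{k,1}$ and telescoping over $h$,
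\[
V_1^*(s_{k,1})-\sum_hr_{k,h}\le21\sum_hb_{k,h}+\sum_h\big(\T_hV^+_{k,h+1}-r_{k,h}-V^+_{k,h+1}(s_{k,h+1})\big).
\]
The terms of the last sum are martingale differences bounded by $H$. The same is true of $\sum_hr_{k,h}-V_1^{\pi_k}(s_{k,1})$, as a sequence in $k$. Two applications of the Azuma--Hoeffding inequality give
\[
\mathrm{Reg}(K)\le21B_1+C\sqrt{H^3KL}.
\]
Together with \eqref{eq:B}, this is the stated regret bound.

\paragraph{The buffer.} By \eqref{eq:widths} and \eqref{eq:B}, $\sum_{k,h}\omega_{k,h}^2\le Cd^5H^6L^4$. Since $\sigma_{k,h}^2\ge H$, definition \eqref{eq:p} gives
\[
\sum_{k,h}p_{k,h}\le H+\frac{4\Gamma}{H}\sum_{k,h}\omega_{k,h}^2\le Cd^8H^6L^6 .
\]
The second inequality of (F2), applied to the variables $Z_{k,h}$, completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:cost}}

\paragraph{Operations.} Choosing an action takes $m+1$ inner products per action, and the median takes $\cO(m)$ operations. Computing \eqref{eq:sigma}--\eqref{eq:p}, \eqref{eq:q} and the running sums takes $\cO(d)$ more. Each transition admitted to the buffer costs $\cO(d^2)$ for the inverse and the determinant.

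With each stored transition, we keep the current values of $V^\pm_{h+1}$ at its next state. Applying one update \eqref{eq:update} to these values costs $\cO(d^2|\A|)$. Each snapshot is applied to each stored transition at most once, earlier snapshots being applied when the transition enters the buffer. This costs $\cO(d^2|\A|JS)$ in total, which also covers the sums over the buffer in \eqref{eq:est}.

The remaining work for one snapshot and one $h$ consists of three matrix-vector products, rounding, a Cholesky factorization and the product $GR_h$. It costs $\cO(d^3+nd^2)$. This proves \eqref{eq:ops}. It remains to substitute $m=\cO(L+\ln|\A|)$, $J=\cO(dHL)$ and $S=\cO(d^8H^6L^6)$.

\paragraph{Memory.} A transition is stored as its feature vector, the $|\A|$ feature vectors of its next state, and $\cO(1)$ scalars. The buffer and the current episode therefore occupy $\cO(d|\A|(S+H))$ numbers. The snapshots occupy $\cO(JHd^2)$ numbers, and the matrices $G$ and $GR_h$ occupy $\cO(Hnd)$. The sum is $\cO(d^9H^6|\A|L^6)$. \hfill$\square$

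\end{document}
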